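\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ncr}{N_{\mathrm{cr}}}

\title{\bf\Large Short proofs of two exact extremal theorems for $K_5^3$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deng, Hou, Liu, and Zhang showed that, for large $n$, the balanced complete bipartite $3$-graph is the only $n$-vertex $K_5^3$-free $3$-graph with the largest $\ell_2$-norm, and also the only one with the most cliques. We give short proofs of both theorems.

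We bound the $\ell_2$-norm by a linear combination of the numbers of edges and tetrahedra, so that one counting argument near the bipartite construction settles both problems. The first proof quotes only the stability theorem of Balogh, Clemen, and Lidick\'y, which the original proof also uses. The second quotes no external result and needs neither flag algebras nor a removal lemma.
\end{abstract}

\section{Introduction}

We identify a $3$-uniform hypergraph, or $3$-graph, $\cH$ with its set of edges, and write $V$ for its vertex set and $n$ for $|V|$. The complete $3$-graph on $\ell$ vertices is $K_\ell^3$. For a partition $V=V_1\cup V_2$, the triples meeting both parts form the $K_5^3$-free $3$-graph $\BB[V_1,V_2]$, which is denoted by $\BB_n$ when the part sizes differ by at most one. Tur\'an conjectured that $\BB_n$ has asymptotically the most edges among $K_5^3$-free $3$-graphs. Ma and Zhao~\cite{MZ} recently disproved this. Nevertheless, $\BB_n$ is extremal for two other natural parameters.

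The first is the $\ell_2$-norm
\[
 \norm{\cH}_2\coloneqq\sum_{p\in\binom V2}d(p)^2,
\]
where $d(p)$ counts the edges containing $p$. Balogh, Clemen, and Lidick\'y~\cite{BCL} used flag algebras to show that $\BB_n$ is asymptotically optimal, and they proved a stability theorem. The exact result, which they conjectured, is due to Chen, Deng, Hou, Liu, and Zhang~\cite{CDHLZ}.

\begin{theorem}[{\cite[Theorem~1.3]{CDHLZ}}]\label{THM:L2}
If $n$ is sufficiently large and $\cH$ is a $K_5^3$-free $3$-graph on $n$ vertices, then $\norm{\cH}_2\le\norm{\BB_n}_2$, with equality exactly when $\cH\cong\BB_n$.
\end{theorem}

The second parameter is the number $k(\cH)$ of cliques, that is, of vertex sets all of whose triples are edges. Frankl, Gryaznov, and Talebanfard~\cite{FGT} made a general conjecture about its maximum. The $K_5^3$-free case was solved asymptotically by Bodn\'ar~\cite{Bod}, again with flag algebras, and exactly for large $n$ in~\cite{CDHLZ}.

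\begin{theorem}[{\cite[Theorem~1.5]{CDHLZ}}]\label{THM:cliques}
If $n$ is sufficiently large and $\cH$ is a $K_5^3$-free $3$-graph on $n$ vertices, then $k(\cH)\le k(\BB_n)$, with equality exactly when $\cH\cong\BB_n$.
\end{theorem}

The proofs in~\cite{CDHLZ} use three Tur\'an-type theorems for vertex-colored graphs, the colored graph removal lemma, and an iterated local modification that is analyzed separately for each parameter. Stability for cliques is extracted there from Bodn\'ar's certificate with the induced hypergraph removal lemma. Our proofs use none of these tools.

Call a clique of size four a \emph{tetrahedron}, and let $N(\cH)$ be the number of tetrahedra. The starting point is the elementary inequality
\[
 \norm{\cH}_2\le(2n-3)|\cH|+4N(\cH),
\]
which is tight for $\BB_n$. It turns both theorems into statements about $N(\cH)+\lambda|\cH|$ with $0\le\lambda\le n$. Near $\BB_n$, rough estimates suffice for this quantity: each missing triple costs $\Omega(n)$ tetrahedra on average, while it allows a net gain of only $o(1)$ edges.

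We keep the general plan of~\cite{CDHLZ}, which passes from stability to links and then to bad and missing triples. The smaller ideas taken from that paper and from others are credited where they occur. The only result used without proof is the stability theorem of~\cite{BCL}, and only for Theorem~\ref{THM:L2}.

Section~\ref{SEC:colored} contains the one lemma on vertex-colored graphs that we need, and Section~\ref{SEC:local} contains the argument shared by both problems. Theorems~\ref{THM:L2} and~\ref{THM:cliques} are proved in Sections~\ref{SEC:L2} and~\ref{SEC:cliques}. Section~\ref{SEC:remarks} closes with some remarks.

Asymptotic statements concern sequences of graphs or $3$-graphs with $n\to\infty$. Error terms are uniform over the vertices or edges in question.

\section{A Tur\'an-type lemma in vertex-colored graphs}\label{SEC:colored}

Let $G$ be a graph with a vertex partition $V_1\cup V_2$. A copy of $K_4$ is \emph{balanced} if it has two vertices in each part. Let $\Ncr(G)$ count the triangles meeting both parts, and let $\Lambda_i$ be the graph of all pairs not contained in $V_i$.

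Case~(ii) of the next lemma is a version of~\cite[Proposition~2.6]{CDHLZ} and leads to the same polynomial. We use square roots of non-edge densities in place of the independence numbers used there. This is what makes a removal lemma unnecessary.

\begin{lemma}\label{LEM:colored}
Let $|V_1|,|V_2|=(1/2+o(1))n$, and let $G$ have $o(n^4)$ balanced copies of $K_4$. Assume that
\[
 \text{\rm(i)}\ \ 2n|G|+4\Ncr(G)\ge(1-o(1))n^3
 \qquad\text{or}\qquad
 \text{\rm(ii)}\ \ \Ncr(G)\ge(1/16-o(1))n^3.
\]
Then $\min_i|G\triangle\Lambda_i|=o(n^2)$.
\end{lemma}

\begin{proof}
Choose $a,a'\in V_1$ and $b,b'\in V_2$ uniformly and independently. Let $\alpha,\beta,\gamma$ be the probabilities that $aa'$, $bb'$, $ab$ are edges, and let $\tau_1,\tau_2$ be the probabilities that $aa'b$, $abb'$ are triangles. Put $x=\sqrt{1-\alpha}$ and $y=\sqrt{1-\beta}$.

If $aa'b$ and $aa'b'$ are both triangles, then either $bb'\notin G$ or $aa'bb'$ is a balanced $K_4$. By the Cauchy--Schwarz inequality,
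\[
 \tau_1^2\le\alpha\Pr[aa'b\text{ and }aa'b'\text{ are triangles}]\le\alpha^2y^2+o(1).
\]
A symmetric bound holds for $\tau_2$. Also $\gamma^2\le\Pr[ab,a'b\in G]\le\tau_1+1-\alpha$.

If the lemma fails, pass to a subsequence on which $\min_i|G\triangle\Lambda_i|=\Omega(n^2)$ and the five probabilities converge. Using the same letters for the limits, we have
\begin{equation}\label{eq:three}
 \tau_1\le y(1-x^2),\qquad \tau_2\le x(1-y^2),\qquad
 \alpha+2\gamma\le\alpha+1+\gamma^2\le2+\tau_1.
\end{equation}
Moreover, $|G|=(\alpha+\beta+2\gamma+o(1))n^2/8$ and $\Ncr(G)=(\tau_1+\tau_2+o(1))n^3/16$.

Assumption~(i) therefore says that $\alpha+\beta+2\gamma+\tau_1+\tau_2\ge4$. With~\eqref{eq:three}, this gives
\[
 2\le\beta+\tau_2+2\tau_1\le(1+x)(1-y^2)+2y(1-x^2)=2-x^2(1-x)-(1+x)(x+y-1)^2.
\]
Assumption~(ii) gives
\[
 1\le\tau_1+\tau_2\le(x+y)(1-xy)=1-(x+y-1)^2-(x+y)(1-x)(1-y).
\]
In both cases $\{x,y\}=\{0,1\}$, so by symmetry we may take $\alpha=0$ and $\beta=1$. Then $\tau_1=0$ and $\tau_2\le\gamma$, and either assumption forces $\gamma=1$. Thus $|G\triangle\Lambda_1|=o(n^2)$, a contradiction.
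\end{proof}

\section{Counting near the bipartite construction}\label{SEC:local}

For a vertex $v$ of $\cH$, let $d(v)$ and $\kappa(v)$ count the edges and the tetrahedra containing $v$, and let $L(v)=\{xy:vxy\in\cH\}$ be its link. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. We call $\cH$ \emph{close to} $\BB_n$ if $|\cH\triangle\BB[V_1,V_2]|=o(n^3)$ for some partition with $|V_1|,|V_2|=(1/2+o(1))n$. With $m=|V_1||V_2|$, we have
\begin{equation}\label{eq:B}
 |\BB[V_1,V_2]|=\frac{m(n-2)}2,\qquad N(\BB[V_1,V_2])=\frac{m(m-n+1)}4.
\end{equation}
In particular, $|\BB_n|=(1/8+o(1))n^3$ and $N(\BB_n)=(1/64+o(1))n^4$.

We begin with the usual consequence of Zykov symmetrization~\cite{Zyk}. Sums over $S$ run over four-element subsets of $V$.

\begin{lemma}\label{LEM:regular}
Fix a real number $c$ and a function $w\colon\{0,\dots,4\}\to\mathbb R$. Suppose that $\cH$ maximizes $\Phi(\cH)=c|\cH|+\sum_Sw(|\cH[S]|)$ among $n$-vertex $K_5^3$-free $3$-graphs. Then every vertex $v$ satisfies
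\[
 s(v)\coloneqq\sum_{S\ni v}w(|\cH[S]|)=\frac4n\Phi(\cH)+O(n^2).
\]
\end{lemma}

\begin{proof}
Replace a vertex $u\ne v$ by a twin of $v$, with no edge containing both twins. This creates no $K_5^3$. The number of edges changes by $O(n^2)$, and only $O(n^2)$ four-sets contain both $u$ and $v$. So $\Phi$ changes by $s(v)-s(u)+O(n^2)$. By maximality, any two values of $s$ differ by $O(n^2)$. Their sum is $4\Phi(\cH)+O(n^3)$.
\end{proof}

The following proposition is the exact step for both theorems.

\begin{proposition}\label{PROP:local}
Let $\cH$ be $K_5^3$-free and close to $\BB_n$. Assume that
\begin{enumerate}[label=\rm(\roman*)]
 \item $2nd(v)+4\kappa(v)\ge(1-o(1))n^3$ for every vertex $v$, or
 \item $\kappa(v)\ge(1/16-o(1))n^3$ for every vertex $v$.
\end{enumerate}
Then, for large $n$ and all $\lambda\in[0,n]$,
\[
 N(\cH)+\lambda|\cH|\le N(\BB_n)+\lambda|\BB_n|,
\]
with equality only if $\cH\cong\BB_n$.
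\end{proposition}

The two uses of $K_5^3$-freeness in the proof come from~\cite[Lemmas~3.4 and~3.5]{CDHLZ}.

\begin{proof}
We first choose the partition.

\begin{claim}\label{CLM:degree}
There is a partition with $|V_1|,|V_2|=(1/2+o(1))n$ such that $\cH\triangle\BB[V_1,V_2]$ has maximum degree $\Delta=o(n^2)$.
\end{claim}

\begin{proof}
Let $U_1\cup U_2$ witness that $\cH$ is close to $\BB_n$, and use the notation of Section~\ref{SEC:colored} for this partition. The vertex set of a balanced $K_4$ in $L(v)$ contains a triple of $\BB[U_1,U_2]\setminus\cH$, as otherwise it forms a $K_5^3$ with $v$. So $L(v)$ has $o(n^4)$ balanced copies of $K_4$. Only $o(n^3)$ edges lie inside a part, so $\Ncr(L(v))\ge\kappa(v)-o(n^3)$.

Apply Lemma~\ref{LEM:colored} to a link for which $\min_i|L(v)\triangle\Lambda_i|$ is largest. It follows that every vertex $v$ has an index $i(v)$ with $|L(v)\triangle\Lambda_{i(v)}|=o(n^2)$. Let $V_i=\{v:i(v)=i\}$.

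In $\BB[U_1,U_2]$, the link of a vertex of $U_i$ is $\Lambda_i$, up to $O(n)$ pairs. Hence a vertex of $U_i\setminus V_i$ lies in $\Omega(n^2)$ triples of $\cH\triangle\BB[U_1,U_2]$, and there are only $o(n)$ such vertices. Moving them alters $\Lambda_1$ and $\Lambda_2$ in $o(n^2)$ pairs, and the claim follows.
\end{proof}

Write $\BB=\BB[V_1,V_2]$. The triples in $\cB=\cH\setminus\BB$ are \emph{bad}, and those in $\cM=\BB\setminus\cH$ are \emph{missing}. A four-set has type $(4,0)$, $(3,1)$, or $(2,2)$, according to how the partition splits it.

For a bad triple $E$, let $W_E$ be the set of vertices $w$ in the other part for which $E+w$ is a tetrahedron. For distinct $w,w'\in W_E$, the set $E+w+w'$ is not a clique, so $uww'$ is missing for some $u\in E$. Thus $\binom{|W_E|}2\le3\Delta$, and
\begin{equation}\label{eq:W}
 |W_E|=o(n).
\end{equation}

\emph{Edges.} By~\eqref{eq:W}, at least $(1/2-o(1))n|\cB|$ four-sets of type $(3,1)$ contain a missing triple. Each missing triple lies in at most $(1/2+o(1))n$ four-sets of this type. Hence
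\begin{equation}\label{eq:BM}
 |\cB|\le(1+o(1))|\cM|,\qquad\text{that is,}\qquad|\cH|\le|\BB|+o(1)|\cM|.
\end{equation}

\emph{Tetrahedra.} By~\eqref{eq:W}, there are $o(n)|\cB|$ tetrahedra of type $(3,1)$.

A graph with $q$ edges has at most $q^{3/2}$ triangles, since a vertex of degree $d$ lies in at most $\min\{d^2,q\}\le d\sqrt q$ of them. Applying this to the links of $\cB$, we see that the number of tetrahedra of type $(4,0)$ is at most $\sum_vd_{\cB}(v)^{3/2}\le3\sqrt\Delta\,|\cB|=o(n)|\cB|$.

The four-sets of type $(2,2)$ are the tetrahedra of $\BB$. Each missing triple lies in $(1/2+o(1))n$ of them, and each of them contains at most four missing triples. So at least $(1/8-o(1))n|\cM|$ of them are not tetrahedra of $\cH$.

Combining these three counts with~\eqref{eq:BM} and $0\le\lambda\le n$, we obtain
\[
 N(\cH)+\lambda|\cH|\le N(\BB)+\lambda|\BB|-(1/8-o(1))n|\cM|.
\]
Both expressions in~\eqref{eq:B} increase strictly with $m$ for $m\ge n$, so the stated inequality follows. Equality requires a balanced partition and $\cM=\emptyset$, and then $\cB=\emptyset$ by~\eqref{eq:BM}.
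\end{proof}

\section{The \texorpdfstring{$\ell_2$}{l2}-norm problem}\label{SEC:L2}

We use the following result of Balogh, Clemen, and Lidick\'y, which is also the starting point in~\cite{CDHLZ}.

\begin{theorem}[{\cite[Theorem~1.6]{BCL}}]\label{THM:BCL}
For each $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. A $K_5^3$-free $3$-graph $\cH$ on $n>n_0$ vertices with $\norm{\cH}_2\ge(5/8-\delta)n^4/2$ differs from a copy of $\BB_n$ in at most $\varepsilon n^3$ triples.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{THM:L2}]
Let $w(j)=j(j-1)$. Counting ordered pairs of edges that share exactly two vertices shows that every $3$-graph satisfies
\[
 \norm{\cH}_2=3|\cH|+\sum_Sw(|\cH[S]|).
\]
For $0\le j\le4$, we have
\begin{equation}\label{eq:w}
 w(j)\le2j+4\cdot\mathbf 1_{j=4},
\end{equation}
with equality when $j\in\{0,3,4\}$. Each edge lies in $n-3$ four-sets, so
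\begin{equation}\label{eq:linear}
 \norm{\cH}_2\le(2n-3)|\cH|+4N(\cH).
\end{equation}
Every four-set of $\BB_n$ spans $0$, $3$, or $4$ edges, so~\eqref{eq:linear} is an equality for $\BB_n$. In particular, $\norm{\BB_n}_2=(5/16+o(1))n^4$.

Now let $\cH$ have the largest $\ell_2$-norm among $n$-vertex $K_5^3$-free $3$-graphs. By Theorem~\ref{THM:BCL} it is close to $\BB_n$, so $|\cH|=(1/8+o(1))n^3$. Lemma~\ref{LEM:regular} and~\eqref{eq:w} give, for every vertex $v$,
\[
 (5/4-o(1))n^3\le s(v)\le2\sum_{S\ni v}|\cH[S]|+4\kappa(v)\le2nd(v)+2|\cH|+4\kappa(v).
\]
Thus assumption~(i) of Proposition~\ref{PROP:local} holds. Taking $\lambda=(2n-3)/4$ there, we get
\[
 \norm{\cH}_2\le4\bigl(N(\cH)+\lambda|\cH|\bigr)\le4\bigl(N(\BB_n)+\lambda|\BB_n|\bigr)=\norm{\BB_n}_2.
\]
By maximality, equality holds throughout, and so $\cH\cong\BB_n$.
\end{proof}

\section{The clique-counting problem}\label{SEC:cliques}

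For cliques, we can also prove the required stability statement directly.

\begin{proposition}\label{PROP:stability}
Let $\cH$ be $K_5^3$-free with $N(\cH)\ge(1/64-o(1))n^4$. If $\kappa(v)=(4+o(1))N(\cH)/n$ for every vertex $v$, then $\cH$ is close to $\BB_n$.
\end{proposition}

The proof combines de Caen's count of clique extensions~\cite{dC} with the idea, due to de Caen and F\"uredi~\cite{dCF}, of adding up the four links of a tetrahedron. The squares $(t_v-1/2)^2$ below also occur in Bodn\'ar's certificate~\cite{Bod}. The final classification of vertices parallels the equality case of a lemma of Fang~\cite[Lemma~3.1]{Fang}.

\subsection{The links of a tetrahedron}

Let $\cH$ be $K_5^3$-free. For a tetrahedron $Q$ and distinct vertices $x,y\notin Q$, put
\[
 I_Q(x)=\{v\in Q:Q-v+x\text{ is a tetrahedron}\},\qquad
 J_Q(x,y)=\{v\in Q:vxy\notin\cH\}.
\]
We omit the subscript when $Q$ is clear. The set $Q+x$ contains a non-edge $abx$, and $I(x)$ is the intersection of all such pairs $\{a,b\}$. So $|I(x)|\le2$, and $I(x)=\{a,b\}$ exactly when $abx$ is the only non-edge in $Q+x$. Since $Q-v+x+y$ is not a clique, we also have
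\begin{equation}\label{eq:IJ}
 J(x,y)\setminus\{v\}\ne\emptyset\qquad\text{for every }v\in I(x)\cap I(y).
\end{equation}
For $v\in Q$, let $t_vn$ be the number of tetrahedra containing $Q-v$, and let $z_vn$ be the number of $x\notin Q$ with $I(x)=\{v\}$. Both depend on $Q$. Note that $0<t_v\le1$, and that exactly $t_vn-1$ vertices $x\notin Q$ have $v\in I(x)$. We write $\EE$ for the average over all tetrahedra $Q$.

\begin{lemma}\label{LEM:links}
If $\cH$ is $K_5^3$-free and has a tetrahedron, then
\[
 \EE\sum_{v\in Q}\Bigl(\frac{2d(v)}{n^2}+t_v^2-z_v(1-t_v)\Bigr)\le4+O(1/n).
\]
\end{lemma}

\begin{proof}
Call $(Q,x,y)$ \emph{exceptional} if we can write $Q=\{a,b,c,d\}$ so that $I(x)=I(y)=\{a,b\}$ and $J(x,y)=\{c\}$. By~\eqref{eq:IJ}, the inequality $|I(x)\cap I(y)|\le|J(x,y)|$ can fail only in the exceptional case, where it fails by one. Sum over all $Q$ and all ordered pairs $(x,y)$. If $X$ is the number of exceptional cases, then
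\[
 \sum_Q\sum_{v\in Q}(t_vn-1)(t_vn-2)\le X+\sum_Q\sum_{v\in Q}\bigl(n^2-2d(v)\bigr).
\]
It remains to show that $X\le n^2\sum_Q\sum_{v\in Q}z_v(1-t_v)$. The right side is at least the number of tuples $(Q',a,b,c)$ such that $Q'$ is a tetrahedron, $b,c\notin Q'$, $I_{Q'}(b)=\{a\}$, and $a\notin I_{Q'}(c)$.

In an exceptional case, the non-edges in $Q+x+y$ are exactly $abx$, $aby$, and $cxy$. They determine $\{x,y\}$, so this six-set contributes exactly two to $X$. It is also the vertex set of two tuples as above, namely $(\{a,d,x,y\},a,b,c)$ and $(\{b,d,x,y\},b,a,c)$. The bound on $X$ follows.
\end{proof}

\subsection{Proof of the stability result}

\begin{proof}[Proof of Proposition~\ref{PROP:stability}]
Write $N=N(\cH)$. The assumption on $\kappa$ gives
\[
 \EE\sum_{v\in Q}\frac{2d(v)}{n^2}=\frac2{Nn^2}\sum_{v\in V}\kappa(v)d(v)=\frac{24|\cH|}{n^3}+o(1).
\]
Each edge that lies in a tetrahedron contributes exactly one to $\sum_Q\sum_{v\in Q}1/(t_vn)$. Hence
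\begin{equation}\label{eq:harmonic}
 \EE\sum_{v\in Q}\frac1{t_v}\le\frac{n|\cH|}N\le\frac{64|\cH|}{n^3}+o(1).
\end{equation}
Lemma~\ref{LEM:links} now yields
\begin{equation}\label{eq:F}
 \EE F(Q)\le4+o(1),\qquad\text{where}\quad
 F(Q)\coloneqq\sum_{v\in Q}\Bigl(\frac3{8t_v}+t_v^2-z_v(1-t_v)\Bigr).
\end{equation}

Fix $Q$, and put $\delta_v=1/2-t_v$, $\sigma=\sum_v\delta_v$, and $\rho=(\sum_v\delta_v^2)^{1/2}$. Let $rn$ be the number of $x\notin Q$ with $|I(x)|\le1$. Since $n\sum_vt_v=4+\sum_x|I(x)|\le2n-rn$, we have
\begin{equation}\label{eq:chain}
 0\le\sum_vz_v\le r\le\sigma\le2\rho,
\end{equation}
the last step being Cauchy--Schwarz. Moreover, $1-t_v\le1/2+\rho$, and
\[
 \frac3{8t_v}+t_v^2=1+\frac{\delta_v}2+\Bigl(1+\frac3{2t_v}\Bigr)\delta_v^2\ge1+\frac{\delta_v}2+\frac52\delta_v^2.
\]
Therefore
\[
 F(Q)\ge4+\frac\sigma2+\frac52\rho^2-\sigma\Bigl(\frac12+\rho\Bigr)\ge4+\frac{\rho^2}2.
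\]
By~\eqref{eq:F} we get $\EE\rho^2=o(1)$, and so $\EE r=o(1)$.

Call a five-set \emph{deficient} if it contains a tetrahedron and at least two non-edges. There are at most $Nn\,\EE r=o(n^5)$ deficient sets, so only $o(n^6)$ six-sets contain one. As $N=\Omega(n^4)$, we can fix a tetrahedron $Q$ such that $Q+x+y$ contains no deficient set for all but $o(n^2)$ pairs $xy$ outside $Q$. Call these pairs \emph{good}.

\begin{claim}\label{CLM:good}
If $xy$ is good, then $I(x)$ and $I(y)$ are equal or complementary pairs in $Q$. If they are equal, then $J(x,y)\subseteq I(x)$.
\end{claim}

\begin{proof}
Neither $Q+x$ nor $Q+y$ is deficient, so $|I(x)|=|I(y)|=2$. Also, for $v\in I(x)\cup I(y)$, the set $Q-v+x+y$ contains a tetrahedron and hence has just one non-edge. Write $Q=\{a,b,c,d\}$ with $I(x)=\{a,b\}$.

Suppose that $I(y)=\{a,c\}$. The non-edge in $Q-b+x+y$ is $acy$, so $J(x,y)\subseteq\{b\}$. Symmetrically, $J(x,y)\subseteq\{c\}$. Thus $J(x,y)$ is empty, contrary to~\eqref{eq:IJ}.

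Suppose that $I(y)=\{a,b\}$ and $c\in J(x,y)$. Then $cxy$ is the only non-edge in $Q-a+x+y$ and in $Q-b+x+y$, so $J(x,y)=\{c\}$. Now $\{a,b,d,x,y\}$ contains the tetrahedron $\{a,d,x,y\}$ and the non-edges $abx$ and $aby$. It is deficient, a contradiction. The remaining cases are symmetric to these two.
\end{proof}

Some vertex $x_0$ lies in $n-o(n)$ good pairs. Write $Q=\{a,b,c,d\}$ with $I(x_0)=\{a,b\}$. By Claim~\ref{CLM:good}, the sets
\[
 A=\{x:I(x)=\{a,b\}\}\qquad\text{and}\qquad A'=\{x:I(x)=\{c,d\}\}
\]
cover all but $o(n)$ vertices. If $x,y,z\in A$ form three good pairs, then the claim shows that every triple in $\{c,d,x,y,z\}$ other than $xyz$ is an edge. Hence $xyz\notin\cH$. So $A$ spans $o(n^3)$ edges, and likewise $A'$ does. This gives $|\cH\setminus\BB[A,V\setminus A]|=o(n^3)$.

Finally, every tetrahedron has $\sum_vt_v\le2$ by~\eqref{eq:chain}, and thus $\sum_v1/t_v\ge8$. So $|\cH|\ge(1/8-o(1))n^3$ by~\eqref{eq:harmonic}. Comparing this with~\eqref{eq:B}, we conclude that $|A|=(1/2+o(1))n$ and $|\BB[A,V\setminus A]\setminus\cH|=o(n^3)$.
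\end{proof}

\subsection{Proof of Theorem~\ref{THM:cliques}}

\begin{proof}[Proof of Theorem~\ref{THM:cliques}]
A $K_5^3$-free $3$-graph has $k(\cH)=1+n+\binom n2+|\cH|+N(\cH)$. So let $\cH$ maximize $|\cH|+N(\cH)$. Comparison with $\BB_n$ gives $N(\cH)\ge(1/64-o(1))n^4$. By Lemma~\ref{LEM:regular} with $c=1$ and $w(j)=\mathbf 1_{j=4}$, every vertex $v$ satisfies
\[
 \kappa(v)=\frac4nN(\cH)+O(n^2)\ge(1/16-o(1))n^3.
\]
Proposition~\ref{PROP:stability} shows that $\cH$ is close to $\BB_n$. Proposition~\ref{PROP:local}, with assumption~(ii) and $\lambda=1$, then gives $\cH\cong\BB_n$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

With $c=\lambda=0$, the last proof shows that $\BB_n$ is the only $K_5^3$-free $3$-graph with the most tetrahedra when $n$ is large. In particular, it gives a computer-free proof of Bodn\'ar's theorem~\cite{Bod} that the maximum density of tetrahedra tends to $3/8$.

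Theorem~\ref{THM:L2} does not hold for all $n$. Any five points of the affine plane of order three contain a line, so its non-collinear triples form a $K_5^3$-free $3$-graph on nine vertices. This well-known example has $\ell_2$-norm $36\cdot6^2=1296$, whereas $\norm{\BB_9}_2=1290$.

Like the proof in~\cite{CDHLZ}, our proof of Theorem~\ref{THM:L2} rests on Theorem~\ref{THM:BCL}, which was obtained with computer assistance. We do not know whether an argument like that of Section~\ref{SEC:cliques} can replace it.

\begin{thebibliography}{9}

\bibitem{BCL}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y.
Solving Tur\'an's tetrahedron problem for the $\ell_2$-norm.
\emph{J. London Math. Soc.} 106 (2022), 60--84.

\bibitem{Bod}
L.~Bodn\'ar.
Generalized Tur\'an problem for complete hypergraphs.
arXiv:2302.07571, 2023.

\bibitem{CDHLZ}
W.~Chen, J.~Deng, J.~Hou, X.~Liu, and Y.~Zhang.
Vertex-colored Tur\'an theorems with applications in extremal hypergraph problems.
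arXiv:2606.02210, 2026.

\bibitem{dC}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.} 16 (1983), 5--10.

\bibitem{dCF}
D.~de Caen and Z.~F\"uredi.
The maximum size of 3-uniform hypergraphs not containing a Fano plane.
\emph{J. Combin. Theory Ser. B} 78 (2000), 274--276.

\bibitem{Fang}
C.~Fang.
On the exact Tur\'an number of $F^-_{4,3}$.
arXiv:2609.29903, 2026.

\bibitem{FGT}
P.~Frankl, S.~Gryaznov, and N.~Talebanfard.
A variant of the VC-dimension with applications to depth-3 circuits.
In \emph{ITCS 2022}, LIPIcs 215, 72:1--72:19.

\bibitem{MZ}
J.~Ma and Z.~Zhao.
Tur\'an's conjecture for complete $3$-uniform hypergraphs is false.
arXiv:2612.29241, 2026.

\bibitem{Zyk}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}
\end{document}
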